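\documentclass[11pt]{amsart}
\usepackage{amssymb}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{dfn}{Definition}
\theoremstyle{remark}
\newtheorem*{rmk}{Remark}
\newtheorem*{prob}{Problem}
\newtheorem*{exam}{Example}

\newcommand{\C}{\mathbb C}
\newcommand{\N}{\mathbb N}
\newcommand{\ep}{\varepsilon}

\begin{document}

\title[Complemented $C^*$-algebras]{Complemented $C^*$-algebras and an Isomorphic Version of Sakai's Theorem}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We prove that a $C^*$-algebra which acts on a separable Hilbert space $H$ and is isomorphic to a dual Banach space is the direct sum of a von Neumann algebra and a residually finite-dimensional algebra. If it is the range of a bounded projection on $B(H)$, then the first summand is injective, the local multiplier algebra equals the injective envelope, and a projection of norm less than $2$ forces injectivity. On an arbitrary Hilbert space, a simple unital $C^*$-algebra is complemented in $B(H)$ only if it is injective, and in its bidual only if it is monotone complete. The proofs rest on a rigidity theorem for maps that are merely bounded.
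\end{abstract}
\maketitle

\section{Introduction}

Let $A\subseteq B(H)$ be a unital $C^*$-algebra. By a theorem of S.~Sakai \cite{Sa}, $A$ is a $W^*$-algebra exactly when it is isometric to a dual Banach space. It is injective exactly when it is the range of a projection of norm one on $B(H)$. We ask what can be said when the isometry is only an isomorphism and the projection is only bounded.

For von Neumann algebras, E.~Christensen and A.~Sinclair \cite{CS} and G.~Pisier \cite{Pi2} showed that a completely bounded projection suffices for injectivity. For $C^*$-algebras this fails, by an example of T.~Huruya (see \cite[\S3]{FP}). M.~Frank and V.~Paulsen \cite{FP} recovered injectivity for completely bounded projections that are also one-sided module maps. Their tool was a rigidity theorem for M.~Hamana's injective envelope $I(A)$.

We assume neither complete boundedness nor a module property, and show that on a separable Hilbert space all counterexamples lie in a residually finite-dimensional direct summand (Theorem \ref{sakai} and Corollary \ref{main}). In particular, \emph{let $H$ be separable and let $A$ have no non-zero finite-dimensional representation. Then $A$ is isomorphic to a dual Banach space if and only if it is weakly closed, and $A$ is the range of a bounded projection on $B(H)$ if and only if it is an injective von Neumann algebra.} Neither hypothesis can be omitted.

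The main tool, Theorem \ref{local}, needs no separability. It implies that a bounded projection of $I(A)$ onto $A$ can exist only if $J\,I(A)\,J\subseteq A$ for some essential ideal $J$. This settles the projection question for all simple unital $C^*$-algebras. In the last section we identify the local multiplier algebra, the sharp projection constant and the Banach space type of a complemented $C^*$-algebra.

We work with unital algebras and unital inclusions, and comment on the non-unital case at the end.

\section{Order Properties of $I(A)$}

We write $I=I(A)$. This is an injective, monotone complete $C^*$-algebra, and the identity is the only completely positive map of $I$ into itself that fixes $A$ \cite{Ha,SW}. In a monotone complete $C^*$-algebra, $a_i\uparrow a$ implies $c^*a_ic\uparrow c^*ac$; see \cite{SW}. Ideals are closed and two-sided. We use two consequences of \cite[Thm.~2.1 and Lemma 4.1]{FP}:
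\begin{itemize}
\item[(F1)] if $J_1,J_2$ are orthogonal ideals of $A$, then $J_1IJ_2=\{0\}$;
\item[(F2)] if $J$ is an essential ideal of $A$, $y\in I$ and $Jy=\{0\}$, then $y=0$.
\end{itemize}
The first holds because the bimodule map $j_1+j_2\mapsto j_1$ is multiplication by a central element of $I$. By the second, an increasing approximate unit of an essential ideal has supremum $1$ in $I$.

A \emph{pseudo-expectation} on a $C^*$-algebra $C\supseteq A$ is a completely positive map $C\to I$ that fixes $A$; see \cite{PZ}. One always exists.

\begin{dfn}
A $C^*$-algebra $C\supseteq A$ is \emph{admissible} if it has only one pseudo-expectation $\theta$, and $\theta$ is a $*$-homomorphism.
\end{dfn}

Thus $I$ is admissible. The next lemma detects the norm of $\theta(k)$ by matrices over $A$.

\begin{lem}\label{order}
Let $C$ be admissible, $k\in C_+$ and $0\le t<\|\theta(k)\|$. Then for some $m$ there is a self-adjoint $a\in M_m(A)$ with $a\le 1_m\otimes k$ and $a\not\le t1$.
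\end{lem}

\begin{proof}
The self-adjoint subspace
$$S=\{(a+\gamma k,\gamma):a\in A,\ \gamma\in\C\}\subseteq C\oplus\C$$
contains the positive invertible element $u=(1+k,1)$. Define $\psi:S\to I$ by $\psi(a+\gamma k,\gamma)=a+\gamma t1$. Suppose that $\psi$ is completely positive. Injectivity of $I$, applied to the operator system $u^{-1/2}Su^{-1/2}$, gives a completely positive extension of $\psi$ to $C\oplus\C$. Then $\psi(\,\cdot\,,0)=\theta$, so $\theta(k)\le\psi(k,1)=t1$, a contradiction.

Hence there are $a_0\in M_m(A)$ and a positive scalar matrix $\gamma$ with $a_0+\gamma\otimes k\ge0$ and $a_0+t\gamma\not\ge0$. Adding a small multiple of $1_m$ makes $\gamma$ invertible and preserves both conditions. Take $a=-\gamma^{-1/2}a_0\gamma^{-1/2}$.
\end{proof}

\begin{prop}\label{sups}
Let $N\supseteq A$ be monotone complete, and let $C$ be the $C^*$-algebra generated by the suprema in $N$ of bounded increasing nets $(a_i)$ in $A_+$. Then $C$ is admissible and $\theta(\sup_N a_i)=\sup_I a_i$.
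\end{prop}

\begin{proof}
Let $\psi$ be a pseudo-expectation on $C$. Assume $\|a_i\|\le1$, and put $x=\sup_Na_i$ and $\bar x=\sup_Ia_i$. Then $k=\psi(x)-\bar x\ge0$.

Suppose $k\ne0$, and apply Lemma \ref{order} to $k\in I$ with $t=0$. For small $\delta>0$ the matrix $b=(a-\delta)_+$ is non-zero and $b(1_m\otimes k)b\ge\delta b^2$. Let $(c_l)$ be a non-zero column of $b$ and set $T(y)=\sum_l c_l^*yc_l$. Then $T(k)\ge\delta T(1)$. As $\psi$ is an $A$-bimodule map,
$$\psi(T(x))\ge T(\bar x)+\delta T(1)\ge(1+\delta)T(\bar x).$$
But $\|T(x)\|=\sup_i\|T(a_i)\|\le\|T(\bar x)\|$. This forces $T(\bar x)=0$, then $T(x)=0$, and then $T(1)=0$, which is false. So $\psi(x)=\bar x$.

Inversion is an order-reversing bijection of the positive invertible elements. Applying what we have proved to the nets $1-(1+\lambda a_i)^{-1}$ therefore gives $\psi((1+\lambda x)^{-1})=(1+\lambda\bar x)^{-1}$ for all $\lambda>0$. Comparing coefficients of $\lambda^2$ yields $\psi(x^2)=\psi(x)^2$. Thus the generators of $C$ lie in the multiplicative domain of $\psi$, and their images do not depend on $\psi$.
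\end{proof}

\section{Bounded Projections onto $C^*$-algebras and the Injective Envelope}

A subspace is \emph{complemented} if it is the range of a bounded linear projection. The inclusion $A\subseteq B(H)$ extends to unital completely positive maps on $I$ and on $A^{**}$. So a projection of $B(H)$ onto $A$ gives projections of $I$ and of $A^{**}$ onto $A$, with no increase in norm or completely bounded norm. A Banach space isomorphic to a dual space is also complemented in its bidual.

In the next two lemmas $C\supseteq A$ is any $C^*$-algebra and $P:C\to A$ is any bounded linear map. We regard $A^{**}$ as a subalgebra of $C^{**}$ and write $P$ also for $P^{**}$. If $D$ is a hereditary $C^*$-subalgebra of $A$ with support projection $s\in A^{**}$, a \emph{state of $D$} means a state $\omega$ of $A$ with $\omega(s)=1$. If $\omega$ is pure, its support $p_\omega\le s$ is a minimal projection of $A^{**}$.

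We first show that $P$ is almost local on some hereditary subalgebra. Accumulating norm along a nested sequence is a device familiar from S.~Ditor's work on averaging operators \cite{Di}. Hereditary subalgebras take the place of open sets, as in A.~Kishimoto's work on outer automorphisms \cite{Ki}.

\begin{lem}\label{locality}
Let $\ep>0$. Every non-zero hereditary subalgebra of $A$ contains a non-zero hereditary subalgebra $D$, with support $s$, such that
\begin{equation}\label{loc}
|\omega(P((s-p_\omega)x))|\le\ep\|x\|,\qquad |\omega(P(x(s-p_\omega)))|\le\ep\|x\|
\end{equation}
for all pure states $\omega$ of $D$ and all $x\in C^{**}$.
\end{lem}

\begin{proof}
Each inequality passes to smaller hereditary subalgebras, since $s'-p_\omega=(s-p_\omega)s'=s'(s-p_\omega)$ when $p_\omega\le s'\le s$. By symmetry it is enough to obtain the first.

Suppose that it fails for some $D$, $\omega$ and contraction $x$. By weak* density we may take $x\in C$. Since $\omega$ is pure, the hereditary subalgebra $\{d\in D:\omega(d^*d+dd^*)=0\}$ has support $s-p_\omega$ \cite[3.13.6]{Pe2}. So there is a positive contraction $b_0\in D$ with $\omega(b_0)=0$ and $|\omega(P(b_0x))|>\ep$. Put $b=(b_0-\delta)_+$ with $\delta>0$ small. After multiplying $x$ by a scalar of modulus one, $h=\operatorname{Re}P(bx)$ satisfies $\omega(h)>\ep$.

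Let $g=(1-b_0/\delta)_+$, so that $bg=0$ and $\omega(g)=1$. If $e$ is far enough along an approximate unit of $D$, then $d=geg\in D$ satisfies $\omega(d(h-\ep)d)>0$. Hence $c=(d(h-\ep)d)_+$ is non-zero, and $cd(h-\ep)dc=c^3$. It follows that $D'=\overline{dcAcd}$ is a non-zero hereditary subalgebra of $D$, that $bD'=\{0\}$, and that every state of $D'$ takes a value at least $\ep$ at $h$.

If the first inequality failed for every non-zero hereditary subalgebra of a given $D_0$, we could iterate. This would give non-zero $D_0\supseteq D_1\supseteq\cdots$, contractions $x_j\in C$ and positive contractions $b_j\in D_{j-1}$ with $b_jD_j=\{0\}$. The $b_j$ are mutually orthogonal, so any state $\omega$ of $D_n$ would satisfy
$$n\ep\le\operatorname{Re}\,\omega\Big(P\Big(\sum_{j=1}^nb_jx_j\Big)\Big)\le\|P\|\,\Big\|\sum_{j=1}^n b_j^2\Big\|^{1/2}\Big\|\sum_{j=1}^n x_j^*x_j\Big\|^{1/2}\le\|P\|\sqrt n.$$
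This is impossible for large $n$.
\end{proof}

Let $\pi$ be an irreducible representation of $A$ on $H_\pi$, and identify $B(H_\pi)$ with the corresponding direct summand of $A^{**}$. Put $\omega_\xi=\langle\pi(\,\cdot\,)\xi,\xi\rangle$. Given a unit vector $\xi_0\in H_\pi$, let $v_\xi\in A^{**}$ be the operator $\langle\,\cdot\,,\xi_0\rangle\xi$. Then $av_\xi=v_{\pi(a)\xi}$ for $a\in A^{**}$. The next estimate is our substitute for a module property.

\begin{lem}\label{polar}
Suppose that $D$ satisfies \eqref{loc} and $\xi_0\in\pi(s)H_\pi$. Then for all $\xi\in\pi(s)H_\pi$ and $x\in sC^{**}s$,
$$|\omega_\xi(P(x))-\omega_{\xi_0}(P(v_\xi^*xv_\xi))|\le15\,\ep\,\|\xi\|^2\|x\|.$$
\end{lem}

\begin{proof}
Assume $\|\xi\|=\|x\|=1$ and put $y=v_\xi^*xv_\xi$. On $\pi(s)H_\pi$ consider the form
$$F(\alpha,\beta,\gamma,\delta)=\langle\pi(P(v_\gamma yv_\delta^*))\beta,\alpha\rangle,$$
which is linear in $\beta,\gamma$ and conjugate linear in $\alpha,\delta$. By \eqref{loc}, for unit vectors we have
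\begin{equation}\label{orth}
|F(\alpha,\alpha,\gamma,\delta)|\le\ep\quad\text{if }\gamma\perp\alpha\text{ or }\delta\perp\alpha.
\end{equation}
Let $\alpha,\beta$ be orthonormal. By \eqref{orth}, the trigonometric polynomials
$$F(\alpha+z\beta,\alpha+z\beta,\alpha-z\beta,\alpha),\qquad F(\alpha+z\beta,\alpha+z\beta,\alpha,\alpha-z\beta)$$
are bounded by $2^{3/2}\ep<3\ep$ on $|z|=1$. The coefficient of $z^{-1}$ in the first is $F(\beta,\alpha,\alpha,\alpha)$, and the coefficient of $z$ in the second is $F(\alpha,\beta,\alpha,\alpha)$. So both have modulus at most $3\ep$.

Write $G(\alpha)=F(\alpha,\alpha,\alpha,\alpha)$. If $\eta\in\pi(s)H_\pi$ is a unit vector orthogonal to $\xi_0$, then $\alpha_t=(\cos t)\xi_0+(\sin t)\eta$ and its derivative are orthonormal. The product rule gives
$$\Big|\frac d{dt}G(\alpha_t)\Big|\le3\ep+3\ep+\ep+\ep=8\ep.$$
Multiplying $\alpha$ by a scalar of modulus one does not change $G(\alpha)$. Up to such a scalar, $\xi$ is either $\xi_0$ or some $\alpha_t$ with $0<t\le\pi/2$. Hence $|G(\xi)-G(\xi_0)|\le13\ep$.

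Now $G(\xi_0)=\omega_{\xi_0}(P(y))$ and $G(\xi)=\omega_\xi(P(pxp))$, where $p=v_\xi v_\xi^*$ is the support of $\omega_\xi$. Since $x-pxp=(s-p)x+px(s-p)$, \eqref{loc} gives $|\omega_\xi(P(x))-G(\xi)|\le2\ep$.
\end{proof}

\begin{thm}[Local rigidity]\label{local}
If $A$ is complemented in an admissible $C^*$-algebra $C$, then $A$ has an essential ideal $J$ with $J\,\theta(C)\,J\subseteq A$.
\end{thm}

\begin{proof}
Let $P:C\to A$ be a projection. Averaging it with $x\mapsto P(x^*)^*$, we may assume that it preserves adjoints. Choose $\ep>0$ with $15\ep(3+\|P\|)\le\frac12$, and let $D\neq\{0\}$ satisfy \eqref{loc}. Let $Y=\overline{DCD}$ be the hereditary subalgebra of $C$ generated by $D$. We claim that for self-adjoint $x\in Y$,
\begin{equation}\label{lower}
\|\theta(x)\|\le\sup_\omega|\omega(P(x))|+15\ep\|x\|,
\end{equation}
where $\omega$ runs over the pure states of $D$.

We may assume $\theta(x)\ne0$. Take $r$ in its spectrum with $|r|=\|\theta(x)\|$, and let $0<\delta<|r|$. For large $M$, the element $k=M-(x-r)^2$ is positive and $\|\theta(k)\|=M$. Lemma \ref{order} provides $a\le1_m\otimes k$, an irreducible representation $\pi$ of $A$, and a unit vector $\zeta=(\zeta_i)\in H_\pi^m$ with $\langle\pi(a)\zeta,\zeta\rangle>M-\delta^2$. Choose a unit vector $\xi_0\in H_\pi$, taking it in $\pi(s)H_\pi$ if that space is non-zero.

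Let $V$ be the column with entries $v_{\zeta_i}$ and let $p_0=v_{\xi_0}$. Then $V^*V=p_0$ and $V^*aV=\langle\pi(a)\zeta,\zeta\rangle p_0$, whence $V^*(1_m\otimes(x-r)^2)V\le\delta^2p_0$. Put $\xi_i=\pi(s)\zeta_i$. As $x=sxs$, we obtain
$$\Big\|\sum_iv_{\xi_i}^*xv_{\xi_i}-rp_0\Big\|=\|V^*(1_m\otimes(x-r))V\|\le\delta.$$
In particular some $\xi_i$ is non-zero, so $\xi_0\in\pi(s)H_\pi$. Apply $\omega_{\xi_0}\circ P$ and note that $P(p_0)=p_0$. By Lemma \ref{polar},
$$|r|\le\delta\|P\|+\sum_i|\omega_{\xi_i}(P(x))|+15\ep\|x\|\sum_i\|\xi_i\|^2.$$
Since $\sum\|\xi_i\|^2\le1$ and $\delta$ is arbitrary, \eqref{lower} follows.

Now let $x\in Y$ be a self-adjoint contraction, let $e\in D$ be a positive contraction, and put $w=x-eP(x)e\in Y$. If $\omega_\xi$ is a pure state of $D$, then
$$\omega_\xi(P(w))=\omega_\xi(P(x))-\omega_{\pi(e)\xi}(P(x)).$$
Two applications of Lemma \ref{polar} bound its modulus by $30\ep+\|P\|\,\|x-exe\|$. Since $\|w\|\le1+\|P\|$, inequality \eqref{lower} for $w$ gives
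$$\|\theta(x)-eP(x)e\|\le\tfrac12+\|P\|\,\|x-exe\|.$$
Let $e$ run through an approximate unit of $D$. We find that $\theta(x)$ is at distance at most $\frac12$ from the self-adjoint part of $D$. Every self-adjoint contraction of $\theta(Y)$ lifts to one of $Y$, so Riesz's lemma gives $\theta(Y)=D$. Hence the ideal $J_0$ generated by $D$ satisfies $J_0\theta(C)J_0\subseteq A$.

By Lemma \ref{locality}, every non-zero ideal of $A$ contains a non-zero ideal with this property. Let $J$ be the closed sum of a maximal orthogonal family of such ideals. Then $J$ is essential, and $J\theta(C)J\subseteq A$ by (F1).
\end{proof}

\begin{cor}\label{simple}
Let $A$ be simple and unital. If $A$ is complemented in $B(H)$, then $A$ is injective. If $A$ is complemented in $A^{**}$, then $A$ is monotone complete.
\end{cor}

\begin{proof}
Here $J=A$. For the first statement take $C=I$. For the second take $C$ as in Proposition \ref{sups} with $N=A^{**}$.
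\end{proof}

\begin{cor}\label{corners}
If $A$ is complemented in $A^{**}$, then $A$ has an essential ideal $J$ such that
\begin{itemize}
\item[a)] for $h\in J_+$, the algebra $\overline{hAh}$ has an approximate unit which is an increasing sequence of projections;
\item[b)] for each projection $e\in J$, the algebra $eAe$ is monotone complete.
\end{itemize}
\end{cor}

\begin{proof}
Take $C$ as in Proposition \ref{sups} with $N=A^{**}$, and $J$ as in Theorem \ref{local}. The spectral projection $1_{(1/n,\infty)}(h)$ belongs to $C$. Let $p_n$ be its image under $\theta$, and let $g_n=\min(1,nh)\in J$. Then $p_n=g_np_ng_n$ lies in $A$, and hence in $\overline{hAh}$. The $p_n$ increase and $\|h-p_nh\|\le1/n$, which proves a). For b), the supremum in $I$ of a bounded increasing net in $(eAe)_+$ lies in $e\theta(C)e=eAe$.
\end{proof}

For von Neumann algebras, the next statement was proved under additional hypotheses by Pisier \cite{Pi1} and by Christensen and L.~Wang \cite{CW}; see also \cite{HP}. It will be one step in the proof of Corollary \ref{main}.

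\begin{cor}\label{mc}
A monotone complete $C^*$-algebra $A$ that is complemented in $B(H)$ is injective.
\end{cor}

\begin{proof}
Let $J$ be an essential ideal with $JIJ\subseteq A$, let $(e_\lambda)$ be an increasing approximate unit of $J$, and put $W=\{w\in I:wJ\subseteq A\}$. For $w\in W$, the net $we_\lambda w^*$ lies in $A$ and increases to $ww^*$ in $I$. Proposition \ref{sups} with $N=A$ shows that $ww^*\in A$. As $W$ is a linear space containing $1$, polarization gives $W\subseteq A$. In particular $JI\subseteq A$. Taking adjoints, $IJ\subseteq A$, and so $I=W\subseteq A$.
\end{proof}

\section{Dual Banach Spaces and Weakly Closed Ideals}

In this section $A\subseteq B(H)$ is complemented in $A^{**}$, and $H$ is separable. We let $J$ be the ideal of Corollary \ref{corners}, and $K$ the intersection of the kernels of the finite-dimensional representations of $A$. Thus $A/K$ is residually finite-dimensional.

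That separability of $H$ can force weak closure goes back to J.~Feldman and J.~Fell \cite{FF}. Also, J.~D.~M.~Wright proved that a separably representable monotone complete factor is a von Neumann algebra; see \cite{SW}. Those results assume that the algebra is complete in an order-theoretic sense, whereas our hypothesis concerns only its Banach space.

\begin{dfn}
An ideal of $A$ is \emph{ample} if for every sequence $(q_n)_{n\ge1}$ of mutually orthogonal projections in it there are $u_\sigma\in A$, indexed by the non-empty finite binary words $\sigma$, such that
\begin{itemize}
\item[a)] $u_\sigma^*u_\sigma=q_{|\sigma|}$, and $u_\sigma^*u_\tau=0$ whenever $|\sigma|\ne|\tau|$;
\item[b)] $\|\sum_{|\sigma|=n}\lambda_\sigma u_\sigma\|\le2(\sum_{|\sigma|=n}|\lambda_\sigma|^2)^{1/2}$ for all $n$ and all scalars $\lambda_\sigma$.
\end{itemize}
\end{dfn}

The following argument adapts R.~Whitley's proof \cite{Wh} that $c_0$ is not complemented in $\ell_\infty$.

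\begin{lem}\label{sums}
If $(q_n)$ is an orthogonal sequence of projections in an ample ideal, then the strong sum $\sum q_n\in B(H)$ belongs to $A$.
\end{lem}

\begin{proof}
Let $P:A^{**}\to A$ be a projection and $\rho:A^{**}\to B(H)$ the normal extension of the inclusion. Then $\Delta=\rho-P$ vanishes on $A$. For $\alpha\in\{0,1\}^{\N}$, form the partial isometry $U_\alpha=\sum_nu_{\alpha|n}$ in $A^{**}$.

Let $\alpha_1,\dots,\alpha_k$ be distinct and let $|\lambda_j|=1$. For large $n$ the words $\alpha_j|n$ are distinct, so $w_n=\sum_j\lambda_ju_{\alpha_j|n}$ has norm at most $2\sqrt k$. Moreover $w_n=w_nq_n$, and $w_n^*w_m=0$ for $n\ne m$. Discarding finitely many $w_n$, which lie in $A$, we get
$$\Big\|\sum_{j=1}^k\lambda_j\Delta(U_{\alpha_j})\Big\|\le2\|\Delta\|\sqrt k.$$
So for $f\in B(H)^*$ and $\delta>0$, only finitely many $\alpha$ satisfy $|f(\Delta(U_\alpha))|>\delta$. Countably many functionals separate the points of $B(H)$, and there are uncountably many $\alpha$. Hence $\Delta(U_\alpha)=0$ for some $\alpha$. Then $\rho(U_\alpha)\in A$, and $\sum q_n=\rho(U_\alpha)^*\rho(U_\alpha)\in A$.
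\end{proof}

\begin{lem}\label{ample}
Every non-zero ideal $L\subseteq K\cap J$ contains a non-zero ample ideal.
\end{lem}

\begin{proof}
Suppose first that $L$ has no non-zero abelian projection. For a non-zero projection $q\in L$, the corner $qAq$ is an $AW^*$-algebra without abelian projections. By repeated halving \cite[\S19]{Be} it contains a unital copy of every $M_{2^m}$. So we may take the $u_\sigma$ with $|\sigma|=n$ to be anticommuting self-adjoint unitaries of $q_nAq_n$, or zero if $q_n=0$. Thus $L$ is ample.

Now let $e\in L$ be a non-zero abelian projection, generating the ideal $L_e$. We claim that for any projections $q,f\in L_e$ there is $u\in A$ with $u^*u=q$ and $fu=0$. This lets us choose the $u_\sigma$ one at a time with mutually orthogonal ranges, and so shows that $L_e$ is ample.

First take $q=e$. Extend a character $\omega$ of $eAe$ to a pure state of $A$, with representation $\pi$. Then $\pi(e)$ has rank one, so $\pi(f)$ has finite rank. Since $e\in K$, the space $H_\pi$ is infinite-dimensional, and hence $\pi(1-f)\ne0$. Thus $\omega(y^*y)>0$ for some $y\in(1-f)Ae$. The spectrum of $eAe$ is compact and totally disconnected. So there are a finite partition $e=\sum g_i$ into projections and elements $y_i\in(1-f)Ae$ with $g_iy_i^*y_i$ invertible in $g_iAg_i$. For $y=\sum y_ig_i$, commutativity of $eAe$ shows that $y^*y=\sum g_iy_i^*y_i$ is invertible in $eAe$. Take $u=y(y^*y)^{-1/2}$.

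A general projection $q\in L_e$ is a finite sum $\sum a_i^*ea_i$ with $a_i\in A$. By the case just treated there are $u_i$ with $u_i^*u_j=\delta_{ij}e$ and $fu_i=0$. Take $u=\sum u_ia_i$.
\end{proof}

We shall use G.~K.~Pedersen's theorem that an $AW^*$-subalgebra of $B(H)$ is weakly closed \cite{Pe1}. That is, a unital $C^*$-algebra $B\subseteq B(H)$ is a von Neumann algebra provided that, for every subset $S\subseteq B$, it contains the projection onto the closed span of $SH$.

\begin{thm}\label{sakai}
Let $A$ be a unital $C^*$-algebra on a separable Hilbert space. Suppose that $A$ is isomorphic to a dual Banach space or, more generally, is complemented in its bidual. Then $K$ is weakly closed. Thus $A=K\oplus A_f$, where $K$ is a von Neumann algebra without finite type {\rm I} summand and $A_f$ is residually finite-dimensional.
\end{thm}

\begin{proof}
Let $K_0$ be the closed sum of a maximal orthogonal family of ample ideals in $K\cap J$. A projection of $K_0$ has only finitely many non-zero components, so adding the components of the $u_\sigma$ shows that $K_0$ is ample. By Lemma \ref{ample}, and since $J$ is essential, no non-zero ideal of $K$ is orthogonal to $K_0$.

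Let $S\subseteq A$, and let $p_S$ be the projection onto the closed span of $SK_0H$. Since $H$ is separable, this space is spanned by the ranges of a sequence $y_n\in SK_0$. So $p_S$ is the range projection of $h=\sum t_ny_ny_n^*\in K_0$, for suitable $t_n>0$. By Corollary \ref{corners}\,a), it is the strong sum of an orthogonal sequence of projections in $K_0$. Lemma \ref{sums} gives $p_S\in A$.

In particular $z=p_{\{1\}}$ belongs to $A$, and it is central because $K_0$ is an ideal. For $S\subseteq zA$, the projection onto the closed span of $SH$ is $p_S\in zA$. By Pedersen's theorem, $zA$ is a von Neumann algebra on $zH$.

It remains to identify $zA$. The ideal $(1-z)K$ is orthogonal to $K_0$, so $K\subseteq zA$. Suppose that $z'A$ is a non-zero summand of $zA$ of type I$_n$ with $n<\infty$. Then $z'K_0\ne\{0\}$, so some $n$-dimensional representation of $A$ does not vanish on $K_0$. This contradicts $K_0\subseteq K$. Hence $zA$ has no finite type I summand. It therefore has no non-zero finite-dimensional representation, and $zA\subseteq K$.
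\end{proof}

\begin{cor}\label{main}
Let $H$ be separable and let $A$ be complemented in $B(H)$. Then $A$ is the direct sum of an injective von Neumann algebra and a residually finite-dimensional $C^*$-algebra.
\end{cor}

\begin{proof}
Theorem \ref{sakai} applies, and $K=zA$ is complemented in $B(zH)$. Now use Corollary \ref{mc}.
\end{proof}

\begin{exam}
Let $\mathcal U\ne\mathcal V$ be free ultrafilters on $\N$, and let
$$A=\{x\in\ell_\infty:\lim\nolimits_{\mathcal U}x=\lim\nolimits_{\mathcal V}x\}.$$
Choose a sequence $u$ of signs with limits $1$ and $-1$ along $\mathcal U$ and $\mathcal V$. Composing the diagonal expectation of $B(\ell_2)$ with $x\mapsto x-\frac12(\lim_{\mathcal U}x-\lim_{\mathcal V}x)u$ gives a projection onto $A$ of norm at most $2$. The algebra $A$ is isomorphic to $\ell_\infty$ as a Banach space, but is not monotone complete. So the summand $A_f$ cannot be avoided. Separability is needed as well, since there are injective $AW^*$-factors of type III which are not $W^*$-algebras \cite{Ha}.
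\end{exam}

\section{Local Multiplier Algebras, Projection Constants and Isomorphism Types}

Frank and Paulsen identified the local multiplier algebra $M_{loc}(A)$ with the closure of the set of elements of $I$ that multiply some essential ideal of $A$ into itself on both sides \cite[Cor.~4.3]{FP}. They asked when it is all of $I$. Complementation gives a sufficient condition. For commutative algebras, the essential ideal and the constant $2$ below are due to D.~Amir \cite{Am} and to J.~Isbell and Z.~Semadeni \cite{IS}.

\begin{thm}\label{ideal}
Let $P$ be a bounded projection of $B(H)$ onto $A$, and suppose that $H$ is separable or that $P$ is completely bounded. Then some essential ideal $J'$ of $A$ is an ideal of $I(A)$, and hence $M_{loc}(A)=I(A)$. If $\|P\|<2$, then $A$ is injective.
\end{thm}

\begin{proof}
Replace $P$ by the induced projection of $I$ onto $A$. Intersecting two essential ideals, we obtain an essential ideal $J$ that satisfies both $JIJ\subseteq A$ and Corollary \ref{corners}. Let $(e_\lambda)$ be an increasing approximate unit of $J$. Let $J'$ be the largest ideal of $I$ contained in $A$. If $f$ is a projection with $fI\subseteq A$, then $IfI=(fI)^*fI\subseteq A$, so $f\in J'$. To show that $J'$ is essential, it suffices to find such an $f\ne0$ in each non-zero ideal $L\subseteq J$.

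Suppose that $H$ is separable. As $K=zA$ is injective, there is a conditional expectation $E:zIz\to K$. The map $x\mapsto E(zxz)+(1-z)x(1-z)$ fixes $A$, so it is the identity, and $zI=K$. If $L\cap K\ne\{0\}$, any non-zero projection in $L\cap K$ will do. Otherwise $L\subseteq A_f$. The corners of $L$ are then residually finite-dimensional $AW^*$-algebras, so $L$ has a non-zero abelian projection.

In all remaining cases we therefore have a non-zero projection $e\in L$ such that either $P$ is completely bounded or $eIe=eAe$ is commutative. Suppose that $fI\not\subseteq A$ for every non-zero projection $f\le e$.

Given such an $f$, Riesz's lemma provides a contraction $x\in fI$ for which $y=x-fP(x)$ has norm greater than $\frac34$. Choose a non-zero projection $g\le f$ with $gyy^*g\ge\frac9{16}g$, and put $\delta=1/(4+4\|P\|)$. The net $gx(1-e_\lambda)x^*g$ decreases to $0$ in $I$, so some term does not dominate $\delta^2g$. That term has a non-zero spectral projection $f'\le g$ with $\|f'x(1-e_\lambda)\|\le\delta$. As $f'xe_\lambda\in A$, we get $\|f'x-P(f'x)\|\le\frac14$. For $x'=(f-f')x$ we have
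$$f'P(x')=-f'y+f'\big(f'x-P(f'x)\big).$$
Hence $\omega(P(x')P(x')^*)\ge\frac14$ for every state $\omega$ of $I$ with $\omega(f')=1$.

Iterating gives non-zero projections $e=f_0\ge f_1\ge\cdots$ and contractions $x_j\in(f_{j-1}-f_j)I$ such that
$$\Big\|\sum_{j=1}^nx_jx_j^*\Big\|\le1,\qquad\Big\|\sum_{j=1}^nP(x_j)P(x_j)^*\Big\|\ge\frac n4.$$
If $P$ is completely bounded, the second norm is at most $\|P\|_{cb}^2$. If $eIe$ is commutative, then $x_ix_j^*=0$ for $i\ne j$, so $\|\sum\pm x_j\|\le1$. Averaging over signs then bounds the second norm by $\|P\|^2$. Either way we have a contradiction for large $n$. Thus $J'$ is essential. Every element of $I$ multiplies $J'$ into itself, so $M_{loc}(A)=I$.

Finally, suppose that $A\ne I$. Then $Q=\mathrm{id}-P$ is a non-zero idempotent which vanishes on $J'$. Let $c$ be the central support projection of $J'$ in $I^{**}$. By (F2), the map $y\mapsto cy$ is isometric on $I$. For a contraction $x\in I$ with $Q(x)\ne0$, the element
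$$w=(1-c)x-c\,Q(x)/\|Q(x)\|$$
is a contraction with $Q^{**}(w)=Q(x)$. So $\|cP^{**}(w)\|=\|cw-cQ(x)\|=1+\|Q(x)\|$, and therefore $\|P\|\ge1+\|Q\|\ge2$.
\end{proof}

By the example above, the constant $2$ is sharp. A.~G.~Robertson and S.~Wassermann \cite{RW} classified the injective operator systems on $\ell_2$ up to complete isomorphism. Complemented $C^*$-algebras yield no further types.

\begin{cor}
An infinite-dimensional unital $C^*$-algebra $A$ that is complemented in $B(\ell_2)$ is isomorphic to $\ell_\infty$ if it is subhomogeneous, and to $B(\ell_2)$ otherwise. If the projection is completely bounded, the isomorphism may be taken to be complete.
\end{cor}

\begin{proof}
If $A$ is subhomogeneous, then $A''$ is isomorphic to $\ell_\infty$. So is its complemented subspace $A$, by Lindenstrauss's theorem \cite[Thm.~2.a.7]{LT}. The isomorphism is complete, because bounded maps into subhomogeneous $C^*$-algebras are completely bounded.

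Otherwise the type decomposition of $I$ provides mutually orthogonal subalgebras $F_n\cong M_{k_n}$ with $k_n\to\infty$. Every non-zero projection of $I$ dominates a non-zero projection of $J'$. Cutting down matrix units, we may thus assume $F_n\subseteq A$.

Let $(S_\alpha)$ be an uncountable almost disjoint family of infinite subsets of $\N$. If $x_\alpha$ is a contraction in $\prod_{n\in S_\alpha}F_n\subseteq A^{**}$, then every finite sum of distinct $x_\alpha$ with unimodular coefficients has norm at most $1$ modulo $A$. As in Lemma \ref{sums}, $\Delta(x_\alpha)=0$ for some $\alpha$. Since the $x_\alpha$ were arbitrary, $\Delta$ vanishes on one of these products, and so $A$ contains a copy of it.

Compressing to finite-dimensional corners embeds $B(\ell_2)$ completely isometrically in that product. Hence the injective space $Z=\ell_\infty(B(\ell_2))$ embeds completely isometrically in $A$. Thus $A$ and $Z$ are each complemented in the other. Since $Z\cong\ell_\infty(Z)$, Pe\l czy\'nski's decomposition method gives $A\cong Z$, and likewise $B(\ell_2)\cong Z$. All the maps involved are completely bounded if the projection is.
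\end{proof}

We have not determined which residually finite-dimensional algebras occur in Corollary \ref{main}. That would include a description of the injective Banach spaces $C(X)$ with $X$ separable. A more modest question also remains.

\begin{prob}
Is every $C^*$-algebra that is complemented in $B(\ell_2)$ the range of a completely bounded projection? By Corollary \ref{main}, only the residually finite-dimensional case is open.
\end{prob}

\begin{rmk}
If a $C^*$-algebra $A\subseteq B(H)$ does not contain the identity, then $A+\C1$ is complemented in its bidual, or in $B(H)$, whenever $A$ is. The ideal $K$ of $A+\C1$ lies in $A$, since $A$ is the kernel of a character. So Theorem \ref{sakai} and Corollary \ref{main} hold for non-unital algebras too.
\end{rmk}

\end{document}
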